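\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sX}{\mathsf X}
\newcommand{\sM}{\mathsf M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Quadratic harnesses in $\R^d$]{Quadratic harnesses in $\R^d$, B\'ezoutians, and Askey--Wilson processes of type $A$}
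\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\R^d$-valued harnesses whose conditional covariance has the same form as in dimension one: a non-random scalar times a quadratic matrix polynomial $K$ in the slope and the intercept of the chord. We show that $K$ always defines a Poisson bracket. Under two non-degeneracy conditions we classify these polynomials: up to a complex change of coordinates they are direct sums of explicit B\'ezoutians, finitely many in each dimension. Every normal form is realized by a Markov process formed by the coefficients of random polynomials. The principal family extends the Askey--Wilson processes to the root system $A_d$.
\end{abstract}

\maketitle

\section{Introduction}

Harnesses go back to Hammersley \cite{Ham}. On an interval, they are the processes whose conditional mean, given the past and the future, is the chord joining the two observed end points, see \cite{MY}. Bryc, Matysiak and Weso{\l}owski \cite{BMW} studied real-valued harnesses with quadratic conditional variance. They showed that, generically, this variance is a non-random multiple of
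\begin{equation}\label{five}
1+\eta y+\theta x+\sigma y^2+\tau x^2-(1-q)xy,
\end{equation}
evaluated at the slope $x$ and the intercept $y$ of the chord. They related \eqref{five} to a $q$-commutation equation, and remarked that root systems might be useful in this theory. The main examples turned out to be the Askey--Wilson processes \cite{BW10}, which were later used to describe the stationary measures of the open exclusion process \cite{BW17} and of the open KPZ equation \cite{CK}.

In this paper we ask what replaces \eqref{five} and the Askey--Wilson processes in $\R^d$. For L\'evy processes the corresponding question is answered by Casalis's list of simple quadratic exponential families \cite{Cas}. We know of no earlier classification beyond that case. The problem changes its nature when $d\ge2$, because the commutation relations become overdetermined. For instance, the obvious rotation invariant analogue of the $q$-Brownian motion does not exist.

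We show that the matrix $K(x,y)$ which replaces \eqref{five} satisfies the Jacobi identity, and we solve this identity. The principal solution is most easily described through the random polynomial
\[
1+X_{t,1}\zeta+\dots+X_{t,d}\zeta^d+t\zeta^{d+1}=\prod_{j=0}^d(1+e^{\theta_j}\zeta).
\]
In the coordinates $\theta_0,\dots,\theta_d$, whose sum is $\log t$, the conditional covariance is of multinomial form. For $d=1$ and $d=2$ this gives
\begin{equation}\label{small}
K=1-xy,\qquad
K=\begin{bmatrix}x_2-x_1y_1&1-x_1y_2\\ 1-x_1y_2&y_1-x_2y_2\end{bmatrix}.
\end{equation}
The other indecomposable solutions arise by splitting the roots into groups, and by passing from multiplication to addition. We construct a Markov process for each solution, and show that in the usual range of parameters $K$ determines all mixed moments.

Several ingredients are known in other settings. Poisson brackets given by B\'ezoutians appear in the work of Faybusovich and Gekhtman \cite{FG}, and the related $R$-matrices in that of Ogievetsky and Popov \cite{OP}. Brackets attached to cycles of rational curves are studied by Hua and Polishchuk \cite{HP}. Our proof of the classification follows the idea of the converse to Abel's theorem in web geometry, see \cite{Gri}. The transition probabilities are modelled on Gustafson's $SU(n)$ integral \cite{Gus}, and in the principal discrete case their normalization is an $A_d$ summation of Milne's type, see \cite{Sch}. Derkachov and Manashov \cite{DM} met Gustafson's integrals as composition rules for spin chains. We claim no novelty for these brackets or summation formulas. What is new is that two regression conditions force them, and that they produce harnesses.

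The classification has the following limits. We assume that the non-random factor in the conditional covariance is a scalar, as it is when $d=1$. We exclude two degenerate situations, which for $d=1$ are those where \eqref{five} is affine or a perfect square. We realize every normal form, but we do not determine all real parameters for which a process exists.

Section \ref{S2} contains the definitions and the statements. In Section \ref{S3} we prove the Jacobi identity, the classification, and uniqueness of moments. The processes are constructed in Section \ref{S4}.

\section{Definitions and main results}\label{S2}

\subsection{Simple quadratic harnesses}
Let $\TT\subset\R$ be an open interval and let $(X_t)_{t\in\TT}$ take values in $\R^d$. For $s<u$ put $\F_{s,u}=\sigma\{X_t: t\le s\text{ or }t\ge u\}$ and
\[
\Delta_{s,u}=\frac{X_u-X_s}{u-s},\qquad \widetilde\Delta_{s,u}=\frac{uX_s-sX_u}{u-s}.
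\]
We identify a pair of vectors $z=(x,y)$ with the line $t\mapsto tx+y$, so that $Z_{s,u}=(\Delta_{s,u},\widetilde\Delta_{s,u})$ is the chord.

\begin{definition}
A process with finite third moments is a \emph{simple quadratic harness} if for all $s<t<u$
\begin{align}
\E[X_t\mid\F_{s,u}]&=t\Delta_{s,u}+\widetilde\Delta_{s,u},\label{LR}\\
\Cov[X_t\mid\F_{s,u}]&=F_{t,s,u}\,K(Z_{s,u}),\label{QV}
\end{align}
and no non-zero polynomial of degree at most three vanishes almost surely at $(X_s,X_u)$. Here $F_{t,s,u}\ne0$ is a number, and $K\neq0$ is a symmetric $d\times d$ matrix of polynomials in $(x,y)$ of degree at most two.
\end{definition}

For $d=1$, the form \eqref{QV} is the conclusion of \cite[Theorem 2.2]{BMW}. The adjective ``simple'' is borrowed from \cite{Cas}.

Let $\cE$ be the linear span of the values of $K$. Put $\partial^t_k=\partial/\partial x_k-t\,\partial/\partial y_k$; these derivatives rotate a line about its position at time $t$. For a symmetric matrix $S$ let
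\[
B_{s,u}S=\frac12\sum_{k,l}S_{kl}\,\partial_k^s\partial_l^uK\in\cE .
\]
The operator $B_{s,u}$ is symmetric in $s,u$ and affine in each of them. The value of the quadratic part of $K$ at $(v,-tv)$ is $B_{t,t}(vv^T)$.

\begin{theorem}\label{T1}
For every simple quadratic harness there are a constant $\kappa$ and a symmetric polynomial $\beta(s,u)$, affine in each variable, such that
\begin{equation}\label{F}
F_{t,s,u}=\frac{(t-s)(u-t)}{\kappa(u-s)+\beta(s,u)},
\end{equation}
\begin{equation}\label{B}
B_{s,u}S=\beta(s,u)S\quad\text{for } S\in\cE,
\end{equation}
and for every $t$
\begin{equation}\label{J}
\sum_l K_{kl}\,\partial^t_lK_{ij}\quad\text{is symmetric in } i,j,k.
\end{equation}
\end{theorem}

Condition \eqref{J} is the Jacobi identity for the bracket $\{x_i,y_j\}=K_{ij}$, $\{x_i,x_j\}=\{y_i,y_j\}=0$. We write $\beta(t)=\beta(t,t)$. For the polynomial \eqref{five}, $\beta(t)=\tau+(1-q)t+\sigma t^2$.

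\begin{remark}
Condition \eqref{J} is void for $d=1$. For $d\ge2$ and $q\ne1$ it fails for $K=I-\frac{1-q}2(xy^T+yx^T)$, as one sees by comparing the linear terms for $(i,j,k)=(1,1,2)$ and $(1,2,1)$.
\end{remark}

\subsection{Normal forms}
We call $K$ and $K'$ \emph{equivalent} if $K'(x',y')=cAK(x,y)A^T$, where
\[
(x',y')=(Ax,Ay)\,g+(x^0,y^0),
\]
with $A\in GL_d(\C)$, $g\in GL_2(\C)$, $x^0,y^0\in\C^d$ and $c\ne0$. For real parameters these are the effects of affine changes of the space variable and of M\"obius changes of time, compare \cite{BWbr}. Equivalence preserves \eqref{B} and \eqref{J}, with $\beta$ transforming as a binary quadratic form. A \emph{direct sum} is a block diagonal $K$ in which each block depends only on its own coordinates of $x$ and $y$.

Let $\bn=(n_1,\dots,n_m)$ be positive integers with sum $d+1$. Put $\nu_0=0$, $\nu_r=n_1+\dots+n_r$, and $J_r=\{\nu_{r-1},\dots,\nu_r-1\}$.

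\emph{The multiplicative form $K^\times_\bn$.} Put $x_0=y_{d+1}=0$ and $x_{d+1}=y_0=1$. For $i\le j$ let
\begin{equation}\label{Kx}
K_{ij}=-x_iy_j+\sum_k\,(x_{j+k}y_{i-k}-x_{i-k}y_{j+k}),
\end{equation}
where the sum is over those $k\ge1$ for which $[i-k,j+k]$ is contained in one of the intervals $[\nu_{r-1},\nu_r]$. To a point $(t,X)$ we attach $(c_0,\dots,c_{d+1})=(1,X,t)$, and we define polynomials $p_r$ and \emph{roots} $\theta_0,\dots,\theta_d$ by
\[
p_r(\zeta)=\sum_{k=\nu_{r-1}}^{\nu_r}c_k\zeta^k=c_{\nu_{r-1}}\zeta^{\nu_{r-1}}\prod_{j\in J_r}(1+e^{\theta_j}\zeta).
\]
Thus $t=e^{\theta_0+\dots+\theta_d}$.

\emph{The additive form $K^+_\bn$.} Identify $(t,X)$ with the monic polynomials
\[
p_r(\zeta)=\prod_{j\in J_r}(\zeta+\theta_j),\qquad 1\le r\le m.
\]
Here $t=\theta_0+\dots+\theta_d$, and $X$ lists all non-leading coefficients except that of $\zeta^{n_1-1}$ in $p_1$. Along a line, $p_r=t\bx_r+\by_r$ for some polynomials $\bx_r,\by_r$. The entry of $K$ that corresponds to the $i$-th coefficient of $p_r$ and the $j$-th coefficient of $p_{r'}$ is the coefficient of $\zeta^i\eta^j$ in
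\begin{equation}\label{Kp}
\bx_r(\zeta)\bx_{r'}(\eta)+\delta_{rr'}\,\frac{\bx_r(\zeta)\by_r(\eta)-\bx_r(\eta)\by_r(\zeta)}{\zeta-\eta}.
\end{equation}

For $d=1$ the four forms are $1-xy$, $-xy$, $x^2+y$ and $x^2-x$. The matrices \eqref{small} are $K^\times_{(2)}$ and $K^\times_{(3)}$. The form $K^+_{(1,\dots,1)}=xx^T-\diag x$ does not depend on $y$ and corresponds to the multinomial families of \cite{Cas}.

\begin{theorem}\label{T2}
Suppose that $K$ satisfies \eqref{B} and \eqref{J}; for instance, let $K$ come from a simple quadratic harness. Suppose that $\beta\not\equiv0$, and that $\det K$ is a non-zero polynomial without repeated factors. Write $\beta(t)=\beta_0+\beta_1t+\beta_2t^2$.
\begin{enumerate}
\item If $\beta_1^2\ne4\beta_0\beta_2$, then $K$ is equivalent to a direct sum of forms $K^\times_\bn$.
\item If $\beta_1^2=4\beta_0\beta_2$, then $K$ is equivalent to a direct sum of forms $K^+_\bn$.
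\end{enumerate}
Conversely, all these direct sums satisfy the assumptions.
\end{theorem}

\subsection{Uniqueness and existence}
The next result is the vector version of the fact that five constants determine the moments of a real-valued quadratic harness.

\begin{theorem}\label{T3}
Let $(X_t)_{t>0}$ be a simple quadratic harness such that $K$ satisfies the assumptions of Theorem \ref{T2}. Suppose that all moments are finite, $\E X_t=0$, $\E X_sX_t^T=\min\{s,t\}I$, and
\[
F_{t,s,u}=\frac{(t-s)(u-t)}{u(1+\sigma s)+\tau-qs},\qquad 0\le\sigma\tau<1,\quad -1<q\le1-2\sqrt{\sigma\tau}.
\]
Then $K$ determines all mixed moments of $(X_t)$, and these moments factor over the direct summands of $K$.
\end{theorem}

No item of the classification is superfluous.

\begin{theorem}\label{T4}
Let $K$ be one of the forms $K^\times_\bn$, $K^+_\bn$, and let $\eps>0$. There is a bounded Markov process on a bounded interval which is a simple quadratic harness with polynomial $K$ and with
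\begin{equation}\label{Feps}
F_{t,s,u}=\frac{(1-e^{-\eps})(t-s)(u-t)}{u-e^{-\eps}s}\quad\text{or}\quad F_{t,s,u}=\frac{\eps(t-s)(u-t)}{u-s+\eps},
\end{equation}
respectively. It can be chosen so that each $X_t$ takes finitely many values. For $K^\times_{(d+1)}$ it can also be chosen so that $X_t$ has a density on a finite union of segments; for $d=1$ the latter is an Askey--Wilson process.
\end{theorem}

The finite dimensional distributions are given explicitly in Section \ref{S4}.

\section{Proofs of the main results}\label{S3}

\subsection{Proof of Theorem \ref{T1}}\label{S31}
Fix $s_0<u_0$ in $\TT$. For $n\le3$ and $s_0=t_0\le t_1\le\dots\le t_n\le t_{n+1}=u_0$, condition \eqref{LR} shows that $\E[X_{t_1}\otimes\dots\otimes X_{t_n}\mid\F_{s_0,u_0}]$ is affine in each $t_k$ on $[t_{k-1},t_{k+1}]$. It is therefore the restriction of a multi-affine polynomial in $t_1,\dots,t_n$.

Let $\sx_1,\dots,\sx_d,\sy_1,\dots,\sy_d$ be non-commuting variables and put $\sX(t)=t\sx+\sy$. By the above, there is a unique linear map $\phi$ from polynomials of degree at most three in these variables to $L^1$ such that $\phi(1)=1$ and, for ordered times,
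\[
\phi\big(\sX_{i_1}(t_1)\cdots\sX_{i_n}(t_n)\big)=\E[X_{t_1,i_1}\cdots X_{t_n,i_n}\mid\F_{s_0,u_0}].
\]
For $R$ of degree at most two,
\begin{equation}\label{ends}
\phi(\sX_k(s_0)R)=X_{s_0,k}\,\phi(R),\qquad \phi(R\,\sX_k(u_0))=\phi(R)\,X_{u_0,k}.
\end{equation}
We write $R\equiv0$ if $\phi$ vanishes on $R$ and on its left and right products with each variable. To check this it suffices to multiply by $\sX_k(t)$ for two values of $t$ on each side.

Since the coordinates of $X_t$ commute, $[\sX_i(t),\sX_j(t)]\equiv0$ for $t\in(s_0,u_0)$, and hence for all $t$. So, modulo $\equiv$, the $\sx_i$ commute, the $\sy_i$ commute, the matrix $\sM_{ij}=[\sx_i,\sy_j]$ is symmetric, and
\begin{equation}\label{comm}
[\sX_i(u),\sX_j(s)]\equiv(u-s)\sM_{ij}.
\end{equation}

Given a polynomial $f(x,y)$ of degree at most two and $s\ne u$, express $f$ in the variables $a=sx+y$, $b=ux+y$, and substitute $\sX(s),\sX(u)$, with the factors $\sX(s)$ on the left. Denote the result by $f_{s,u}$. Let $f^{\rm sym}$ be the result of substituting $\sx,\sy$ with all products symmetrized. We have $\partial/\partial a_k=-\partial^u_k/(u-s)$ and $\partial/\partial b_k=\partial^s_k/(u-s)$. Hence \eqref{comm} gives
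\begin{equation}\label{order}
(u-s)K_{s,u}\equiv(u-s)K^{\rm sym}+B_{s,u}\sM.
\end{equation}
Also by \eqref{comm}, for $f=(tx_i+y_i)(tx_j+y_j)$,
\[
\sX_i(t)\sX_j(t)-f_{s,u}\equiv\frac{(t-s)(u-t)}{u-s}\,\sM_{ij}.
\]
Put $g(s,u)=(t-s)(u-t)/F_{t,s,u}$. Applying $\phi$ to the last formula with $(s,u)=(s_0,u_0)$ and using \eqref{QV}, we get
\begin{equation}\label{phiM}
\phi(\sM)=\frac{u_0-s_0}{g(s_0,u_0)}\,K(Z_{s_0,u_0}).
\end{equation}
In particular, $g$ does not depend on $t$. If $s_0<s<u<u_0$, then \eqref{QV} can also be multiplied by $X_{t'}$ with $t'\le s$ or $t'\ge u$, so
\begin{equation}\label{rel}
g(s,u)\,\sM\equiv(u-s)K_{s,u}.
\end{equation}

By \eqref{order} and \eqref{rel}, $(u-s)^{-1}(g(s,u)-B_{s,u})\phi(\sM)=\phi(K^{\rm sym})$ does not depend on $(s,u)$. By \eqref{phiM} and non-degeneracy, the values of $\phi(\sM)$ span $\cE$. So there is an operator $A$ on $\cE$ such that $B_{s,u}=g(s,u)-(u-s)A$ on $\cE$. Modulo scalar operators, this is an identity between a symmetric and an antisymmetric polynomial in $(s,u)$. Therefore both $B_{s,u}|_{\cE}$ and $A$ are scalars, which we denote by $\beta(s,u)$ and $\kappa$. As $s_0,u_0$ are arbitrary, this proves \eqref{F} and \eqref{B}.

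By \eqref{rel}, modulo $\equiv$ the entries of $\sM$ satisfy every linear relation that holds on $\cE$. Hence $B_{s,u}\sM\equiv\beta(s,u)\sM$ and
\begin{equation}\label{weyl}
K^{\rm sym}\equiv\kappa\sM.
\end{equation}
Now \eqref{order} shows that \eqref{rel} holds also for $(s,u)=(s_0,u_0)$. We take this pair from now on, and put
\[
T_{ijk}=\phi\big([\sM_{ij},\sX_k(s)]\big),\qquad T^*_{ijk}=\phi\big([\sX_k(u),\sM_{ij}]\big).
\]
By \eqref{comm} and the Jacobi identity for commutators, both tensors are symmetric in $i,j,k$. For $f$ of degree at most two, \eqref{ends} and \eqref{comm} give
\[
\phi\big([f_{s,u},\sX_k(s)]\big)=\sum_l\partial_l^sf(Z_{s,u})\,\phi(\sM_{lk})+\frac1{2(u-s)}\sum_{l,l'}\partial_l^s\partial_{l'}^sf\;T^*_{ll'k}.
\]
This is checked on monomials in $a,b$; the last sum comes from moving $\sX(u)$ past $\sM$ in the monomials $b_lb_{l'}$. For fixed $k$ the matrix $(T^*_{ijk})$ lies in $\cE$. Taking $f=K_{ij}$ and using \eqref{B}, \eqref{phiM} and \eqref{rel}, we obtain
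\[
g(s,u)\,T_{ijk}=\frac{(u-s)^2}{g(s,u)}\sum_l(K_{kl}\,\partial_l^sK_{ij})(Z_{s,u})+\beta(s)\,T^*_{ijk}.
\]
So the tensor in \eqref{J}, with $t=s$, is almost surely symmetric at $Z_{s,u}$. Its entries have degree at most three, so it is symmetric identically. It is affine in $t$, and $s$ ranges over an interval, so \eqref{J} follows. \qed

\subsection{Proof of Theorem \ref{T2}}
We work over $\C$. For covectors $\xi,\xi'$ we write $K(\xi,\xi')=\sum K_{ij}\xi_i\xi_j'$. For a function $h$ of $(t,X)$, we denote by $\nabla h$ its gradient in $X$, and by $\dot h$ its derivative in $t$ along a given line.

\begin{lemma}\label{Lroots}
Let $K=K^\times_\bn$ and $\beta(t)=t$, or let $K=K^+_\bn$ and $\beta(t)=1$. Consider a point $(t,X)$ at which the roots are defined and each $p_r$ has $n_r$ distinct roots. For every line $z$ through this point,
\begin{equation}\label{multi}
K(z)(\nabla\theta_i,\nabla\theta_j)=\beta(t)\,\dot\theta_i\dot\theta_j-\delta_{ij}\dot\theta_i .
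\end{equation}
The equations with $i\ne j$ determine $K(z)$.
\end{lemma}

\begin{proof}
In both cases write $p_r=t\bx_r+\by_r$ along the line. In the multiplicative case, extend \eqref{Kx} to $0\le i\le j\le d+1$; the new entries are zero. Comparing coefficients, we see that $K(\nabla p_r(\zeta),\nabla p_{r'}(\eta))$ equals
\[
-\bx_r(\zeta)\by_{r'}(\eta)\quad(r<r'),\qquad
\frac{\eta\,\bx_r(\zeta)\by_r(\eta)-\zeta\,\bx_r(\eta)\by_r(\zeta)}{\zeta-\eta}\quad(r=r').
\]
In the additive case it equals \eqref{Kp}. Indeed, the coefficients of $\zeta^{n_r-1}$ in \eqref{Kp} sum over $r$ to $\bx_{r'}(\eta)-\bx_{r'}(\eta)=0$, which accounts for the omitted coordinate.

At a root of $p_r$ we have $\by_r=-t\bx_r$. So at two different roots each of these expressions equals $\beta(t)\bx_r(\zeta)\bx_{r'}(\eta)$. Since $d\theta_j$ is a non-zero multiple of $dp_r(\zeta)$ at the corresponding root, \eqref{multi} holds for $i\ne j$. The case $i=j$ follows from $\sum\nabla\theta_j=0$ and $\sum\dot\theta_j=1/\beta(t)$. The covectors $\nabla\theta_j$ span, which gives the last assertion.
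\end{proof}

For a point $P=(t,X)$ let $V_P(x)=K(x,X-tx)$ be the restriction of $K$ to the lines through $P$. Call $V(x)$ \emph{multinomial}, with constant $\beta\ne0$, if in some affine coordinates $w_1,\dots,w_d$ it equals $\beta(ww^T-\diag w)$. With $w_0=1-w_1-\dots-w_d$ we then have
\begin{equation}\label{inv}
\det V=\text{const}\cdot w_0\cdots w_d,\qquad V^{-1}=-\frac1\beta\sum_{j=0}^d\frac{dw_j\otimes dw_j}{w_j}.
\end{equation}
Condition \eqref{J} says that
\begin{equation}\label{S}
\sum_lV_{kl}\,\partial_lV_{ij}\quad\text{is symmetric in } i,j,k
\end{equation}
for $V=V_P$. When $\det V\not\equiv0$, \eqref{S} is equivalent to the symmetry of $\partial_k(V^{-1})_{ij}$.

By Lemma \ref{Lroots}, for a normal form and generic $P$ the matrix $V_P$ is multinomial, with $w_j=\beta(t)\dot\theta_j$. This gives \eqref{B} and \eqref{J}. By \eqref{inv}, a repeated factor of $\det K$ would be annihilated by all $\partial_k^t$ for generic $t$, so it would be constant. This proves the converse part of the theorem. We turn to the direct part.

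\begin{lemma}\label{Lmult}
Let $V(x)$ be a symmetric matrix of polynomials of degree at most two on $\C^d$ that satisfies \eqref{S}, with $\det V$ non-zero and without repeated factors. Suppose that the quadratic part of $V$ is $\beta\,\Pi(xx^T)$, where $\beta\ne0$ and $\Pi$ is a linear map such that $\Pi V(x)=V(x)$ for all $x$. Then, in suitable affine coordinates, $V$ is a direct sum of multinomial matrices with constant $\beta$.
\end{lemma}

\begin{proof}
Let $G=V^{-1}$ and $\delta=\det V$. The forms $\sum_jG_{ij}dx_j$ are closed and have at most simple poles. So along an irreducible component of $\{\delta=0\}$ they are logarithmic, with constant residues $\xi_i$. Not all $\xi_i$ vanish, since $\det G=1/\delta$. Symmetry of $G$ gives $\xi_i\partial_j\delta=\xi_j\partial_i\delta$ on the component, which is therefore a hyperplane $\{w=0\}$. We normalize the affine function $w$ so that $G+dw\otimes dw/(\beta w)$ is holomorphic at its generic point.

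From $VG=I$ we see first that $V\,dw$ is divisible by $w$, and then that $V(dw,dw)/w=-\beta$ on $\{w=0\}$. Thus, for different components,
\[
V(dw,dw)=w(cw-\beta),\qquad V(dw,dw')=c_{ww'}\,ww'.
\]
If the quadratic part of $V(\xi,\xi')$ is $c\,\xi(x)\xi'(x)$, then $\beta(\Pi S)(\xi,\xi')=cS(\xi,\xi')$ for all symmetric $S$. Taking $S=V(x)$ gives $(\beta-c)V(\xi,\xi')=0$. Hence $c=\beta$ and $c_{ww'}\in\{0,\beta\}$. For three different components, \eqref{S} says that $c_{ww'}(c_{ww''}+c_{w'w''})$ is symmetric in $w,w',w''$. It follows that the relation $c_{ww'}=\beta$ is transitive. It remains to show that the covectors $dw$ span, since a basis chosen among them then gives the required coordinates.

Let $dw_1,\dots,dw_e$ be a basis of their span and suppose $e<d$. Let $L$ be the affine space $\{w_1=\dots=w_e=0\}$, with direction $N$. Every other $w$ is constant on $L$, and the constant is not zero. Indeed, if $w=\sum\alpha_kw_k$, then the linear terms in $V(dw,dw_k)=c_{ww_k}ww_k$ give $\alpha_k=0$.

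On $L$ the matrix $V$ takes values in $S^2N$; call this restriction $V'$. It satisfies \eqref{S}. Complete $w_1,\dots,w_e$ to coordinates and divide the $k$-th row of $V$ by $w_k$ for $k\le e$. This shows that $\delta/(w_1\cdots w_e)=(-\beta)^e\det V'$ on $L$, so $\det V'$ is a non-zero constant. Contracting \eqref{S} with $V'^{-1}$ gives
\[
\sum_j\partial_jV'_{kj}=\sum_lV'_{kl}\,\partial_l\log\det V'=0 .
\]
Therefore $0=\sum_{j,k}\partial_k\partial_jV'_{kj}=2\beta\operatorname{tr}(\Pi|_{S^2N})$. On the other hand, the range of $\Pi$ is spanned by values of $V$, so $\Pi$ is idempotent. It preserves $S^2N$ and fixes $V'\ne0$, so this trace is a positive integer. This is a contradiction.
\end{proof}

For generic $P$, Lemma \ref{Lmult} applies to $V_P$ with $\Pi=B_{t,t}/\beta(t)$. The range of $\Pi$ is $\cE$, so after a linear change of coordinates $\cE$ consists of all block diagonal symmetric matrices of some shape. Thus $K$ is block diagonal. Take $k$ in one block and $i,j$ in another. Then \eqref{J} gives $\sum_lK_{kl}\partial_l^tK_{ij}=0$ for all $t$, so $K$ is a direct sum.

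After passing to an equivalent polynomial we have $\beta(t)=t$ in case (1) and $\beta(t)=1$ in case (2). From now on we consider a single block. Then $\Pi$ is the identity, and $V_P$ is multinomial for all $P$ in a non-empty Zariski open set $\Omega\subset\C^{1+d}$.

Define $1$-forms $\omega_0,\dots,\omega_d$ at $P$ by $\omega_j(1,x)=w_j(x)/\beta(t)$. They are linearly independent, are determined up to order, and after shrinking $\Omega$ are locally holomorphic. By \eqref{inv}, for a line $z=(x,y)$ through $P$,
\begin{equation}\label{crofton}
\sum_j\omega_j=\frac{dt}{\beta(t)},\qquad K(z)^{-1}=-\sum_j\frac{\omega_j'\otimes\omega_j'}{\omega_j(1,x)},
\end{equation}
where $\omega_j'$ is the restriction of $\omega_j$ to $dt=0$. The left hand side of the second formula does not depend on the choice of $P$ on $z$. This is the source of the rigidity.

\begin{claim}\label{Cweb}
Each $\omega_j$ is closed, and its leaves are pieces of hyperplanes.
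\end{claim}

\begin{proof}
Let $H=P+\ker\omega_j(P)$. Let $z\subset H$ be a line through $P$ on which no other $\omega_i(P)$ vanishes. Then $\ker K(z)$ is spanned by $\omega_j'(P)$. Let $Q\in z$ be close to $P$. As $\det K(z)=0$, one of the forms $\omega_i(Q)$ vanishes on $z$, and by continuity it is $\omega_j(Q)$. Then $\omega_j'(Q)$ also spans $\ker K(z)$, so $\omega_j(Q)$ is proportional to $\omega_j(P)$. Such points $Q$ fill an open subset of $H$, so $H$ is an integral manifold.

Thus locally $\omega_j=f\,d\zeta$, where $\zeta(P)$ is defined by $h_\zeta(P)=0$ for a holomorphic family of affine functions $h_\zeta$, with $h'=\partial h_\zeta/\partial\zeta\ne0$ at $P$. Here $d\zeta=-dh_\zeta/h'$. Let $P,Q$ be as above, with times $t\ne t'$. Move $Q$ to a nearby point $\widetilde Q\notin H$, and evaluate \eqref{crofton} for the line $P\widetilde Q$ at the point $P$. As $\widetilde Q\to Q$, only the $j$-th term is unbounded, and it equals
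\[
f(P)\,\frac{(t'-t)\,\nabla h\otimes\nabla h}{(\zeta(P)-\zeta(\widetilde Q))\,h'(P)h'(Q)}\,(1+o(1)).
\]
Evaluation at $\widetilde Q$ gives the same expression with $f(Q)$ in place of $f(P)$. So $f$ is constant on the leaves, and $\omega_j$ is closed.
\end{proof}

We regard affine functions of $(t,X)$, up to scalars, as points of the dual projective space. The constant function $1$ is the hyperplane at infinity. The hyperplanes $P+\ker\omega_j(P)$ depend algebraically on $P$ and, by Claim \ref{Cweb}, locally on one parameter. So their closure is an algebraic curve $C$, with irreducible components $C_1,\dots,C_m$ of degrees $n_1,\dots,n_m$.

The determinant $\det K$ vanishes on all lines contained in a hyperplane of $C$. So by \eqref{inv}, the hyperplanes of $C$ through a generic $P$ are exactly the $d+1$ hyperplanes $P+\ker\omega_j(P)$, and $\sum n_r=d+1$. The forms $\omega_j$ together define a rational $1$-form on the incidence variety $\{(P,H):P\in H\in C\}$. By Claim \ref{Cweb} it is the pull-back of a non-zero rational differential $\varpi_r$ on each $C_r$.

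Let $S_r$ be the space of affine functions spanned by $C_r$, and let $S_r(P)$ be the subspace of those that vanish at $P$. For generic $P$, the $d+1$ hyperplanes through $P$ are linearly independent. Hence $\dim S_r\ge n_r+1$. An irreducible curve of degree $n$ spans at most a $\mathbb P^n$, with equality only for the rational normal curve. So each $C_r$ is a rational normal curve, and
\begin{equation}\label{indep}
S_1(P),\dots,S_m(P)\ \text{are linearly independent.}
\end{equation}

\begin{claim}\label{Cpoles}
All poles of the $\varpi_r$ are simple, except that in case (2) there may be double poles at $h=1$. Every pole other than $h=1$ and, in case (1), $h=t$ is a pole of at least two of the $\varpi_r$.
\end{claim}

\begin{proof}
Let the trace of $\varpi_r$ be the sum of the corresponding $n_r$ forms $\omega_j$. It is a rational form on $\mathbb P^{d+1}$, holomorphic at the generic point of $\{h=0\}$ unless $h$ is a pole of $\varpi_r$. By \eqref{crofton} the traces add up to $dt/t$ or to $dt$. The first form has simple poles along $h=t$ and $h=1$. The second has a double pole along $h=1$.

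Parametrize each $C_r$ that passes through $h$ as $h+\zeta h_r+O(\zeta^2)$. As $P$ tends to a generic point of $\{h=0\}$, exactly one hyperplane of $C_r$ through $P$ tends to $h$, with $\zeta\sim-h(P)/h_r(P)$. The others stay away from the poles of $\varpi_r$. So a simple pole of $\varpi_r$ at $h$ gives a logarithmic pole of the trace with the same residue. A pole with leading term $c_r\zeta^{-k}d\zeta$, $k\ge2$, gives the leading term $\frac{c_r}{1-k}\,d(-h_r/h)^{k-1}$.

By \eqref{indep} the $h_r$ are linearly independent modulo $h$. Hence $\sum c_rh_r^{k-1}$ does not vanish on $\{h=0\}$, and the poles of highest order $k\ge2$ cannot cancel. This proves the first assertion. The second follows because at the remaining poles the residues add up to zero.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{T2}]
Form the bipartite graph that joins each $C_r$ to the poles of $\varpi_r$. It is a forest. Indeed, suppose that $h_1,C_{r_1},h_2,\dots,h_l,C_{r_l},h_{l+1}=h_1$ is a cycle, and normalize $h_i(P)=1$. The non-zero functions $h_{i+1}-h_i\in S_{r_i}(P)$ add up to zero, contrary to \eqref{indep}. Recall also that a non-zero differential on $\mathbb P^1$ has at least two poles, counted with multiplicity.

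In case (1), by Claim \ref{Cpoles} all vertices except $h=1$ and $h=t$ have degree at least two. So, after renumbering, the graph is a path $1=g_0,C_1,g_1,\dots,C_m,g_m=t$. Parametrize $C_r$ as
\[
\sum_{k=0}^{n_r}c_{\nu_{r-1}+k}\zeta^k,\qquad c_{\nu_{r-1}}=g_{r-1},\quad c_{\nu_r}=g_r,
\]
where the $c_k$ are affine functions. Then $\varpi_r=-\gamma_r\,d\zeta/\zeta$ with constants $\gamma_r$. Writing the roots as $\zeta=-e^{-\theta_j}$, we get $\omega_j=\gamma_r\,d\theta_j$ for $j\in J_r$. By \eqref{crofton}, $\sum_r\gamma_r\,d\log(g_r/g_{r-1})=d\log g_m$, so all $\gamma_r=1$.

In case (2), delete those $C_r$ whose only pole is a double pole at $h=1$. In the remaining forest only the vertex $h=1$ can have degree less than two, so there are no edges. Thus all the curves were deleted. Choose the parameter on $C_r$ so that $\varpi_r=-d\zeta$. Then $C_r$ is given by a monic polynomial $p_r(\zeta)$ whose other coefficients are affine functions. Writing its roots as $-\theta_j$, we get $\omega_j=d\theta_j$. By \eqref{crofton}, after a shift of $\zeta$ on $C_1$ we have $\sum\theta_j=t$.

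In both cases the $d\theta_j$ are linearly independent. So $t$ and the remaining $d$ coefficients are affine coordinates, and they differ from $(t,X)$ by a map $X\mapsto AX+tx^0+y^0$. In these coordinates $w_j=\beta(t)\dot\theta_j$, so $K$ satisfies \eqref{multi}. By Lemma \ref{Lroots}, $K$ is $K^\times_\bn$ or $K^+_\bn$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Define $\phi$ as in Section \ref{S31}, but with unconditional expectations and on words of all lengths. By the Cauchy--Schwarz inequality, a mixed moment is $O(\sqrt{t_1})$ as $t_1\to0$ and $O(\sqrt{t_n})$ as $t_n\to\infty$. So $\phi$ vanishes on words that begin with some $\sy_i$ or end with some $\sx_i$.

As before, $\phi$ vanishes on the two-sided ideal generated by the relations $[\sX_i(t),\sX_j(t)]=0$ and \eqref{weyl}. Here $\kappa=(1+q)/2$ and $\beta(t)=\tau+(1-q)t+\sigma t^2$. Letting $s=0$ and $u\to\infty$ in \eqref{order}, we can rewrite \eqref{weyl} as
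\begin{equation}\label{qcom}
\sx_i\sy_j-\sy_j\sx_i=K_{ij}(\sx,\sy),
\end{equation}
with the factors $\sy$ written on the left. This is the vector form of the $q$-commutation equation of \cite{BMW}.

Use the linear coordinates in which $K$ is a direct sum. Variables from different summands commute modulo the ideal. Within one summand the quadratic part of $K$ is $\tau xx^T+\sigma yy^T+\rho(y,x)$, where $\rho$ is bilinear and $\rho(v,v)=(q-1)vv^T$.

We work modulo the ideal and the words that end with some $\sx_i$. We claim that for a monomial $w$ of degree $n$ in the $\sy$'s of one summand, and $\sx_i$ from the same summand,
\[
\sx_iw=\mu_n\,\sy_iw+\text{a polynomial in $\sy$ of degree at most } n,
\]
where the polynomial is determined by $K$, and
\[
\mu_0=0,\qquad \mu_{n+1}=\frac{\sigma+q\mu_n}{1-\tau\mu_n}.
\]
This is clear for $n=0$. Multiply \eqref{qcom} on the right by $w$. The induction assumption gives
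\[
(1-\tau\mu_n)\,\sx_i\sy_jw=(\sigma+q\mu_n)\,\sy_i\sy_jw+\text{a polynomial in $\sy$ of degree at most } n+1 .
\]
So it suffices to check that $\tau\mu_n<1$. Put $r=\sqrt{\sigma\tau}<1$. The numbers $\tau\mu_n$ form the orbit of $0$ under $v\mapsto(r^2+qv)/(1-v)$. If $q\ge-r^2$, this map is non-decreasing and preserves $[0,r]$, because $q\le1-2r$. If $q<-r^2$, it is decreasing and preserves $[0,r^2]$, because $q>-1$. This proves the claim.

Thus every word reduces to a product, over the summands, of polynomials in $\sy$ that are determined by $K$. The value of $\phi$ on the word is the product of their constant terms. \qed

\section{Construction of the processes}\label{S4}

In this section we prove Theorem \ref{T4}. Fix a normal form and $\eps>0$. For a vector $\theta=(\theta_0,\dots,\theta_d)$ let $\Sigma\theta$ be the sum of its entries, and let $P(\theta)$ be the point $(t,X)$ with roots $\theta$. We call $t$ the time of $\theta$. For an affine function $h$ of $(t,X)$ we write $h(\theta)$ for $h(P(\theta))$.

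For $i\in J_r$ and $j\in J_{r'}$ define $[\xi]_{ij}$ by the table
\[
\begin{array}{l|ccc}
&r<r'&r=r'&r>r'\\ \hline
\text{multiplicative}&-e^{\xi}&1-e^{\xi}&1\\
\text{additive}&-1&-\xi&1
\end{array}
\]
Put $[\xi]=[\xi]_{00}$ and $[\xi]^{(n)}_{ij}=\prod_{k=0}^{n-1}[\xi-k\eps]_{ij}$. We use two properties of these symbols. First, $[-\xi]_{ji}$ equals $-e^{-\xi}[\xi]_{ij}$ in the multiplicative case and $-[\xi]_{ij}$ in the additive case. Second, for $j\in J_r$,
\[
h_{j,\alpha}(\theta):=\prod_{i=0}^d[\theta_i-\alpha]_{ij}
\]
is an affine function of $P(\theta)$, since it equals $p_r(-e^{-\alpha})$ or $\pm p_r(-\alpha)$.

\subsection{Bridges with finite support}
Let $J_*=\{0\}$. Call a pair $(b,a)$ of real vectors \emph{admissible} if
\begin{itemize}
\item $\Sigma b<\Sigma a$;
\item for $j\notin J_*$, $b_j-a_j=\eps N_j$ with integers $N_j\ge0$;
\item the closed intervals $I_j$ with end points $a_j,b_j$, $0\le j\le d$, are disjoint.
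\end{itemize}
Admissible pairs exist for every choice of the $N_j$. Let $s<u$ be the times of $b$ and $a$. For $s<t<u$ consider the vectors $\theta$ with time $t$ such that
\[
\theta_j=a_j+\eps k_j=b_j-\eps l_j,\qquad j\notin J_*,
\]
with integers $k_j,l_j\ge0$. Put $N_j=k_j=l_j=0$ for $j\in J_*$. Then $\theta_0\in I_0$, and the pairs $(b,\theta)$ and $(\theta,a)$ are admissible. Give $\theta$ the mass
\begin{equation}\label{p}
\pi_b^a(\theta)=\frac{[\Sigma\theta-\Sigma a]^{(\Sigma k)}\,[\Sigma b-\Sigma\theta]^{(\Sigma l)}}{[\Sigma b-\Sigma a]^{(\Sigma N)}}\prod_{i,j=0}^d\frac{[b_i-a_j]_{ij}^{(l_i+k_j)}}{[b_i-\theta_j]_{ij}^{(l_i)}\,[\theta_i-a_j]_{ij}^{(k_j)}}.
\end{equation}

\begin{lemma}\label{Lw}
The masses \eqref{p} are positive, and $\pi_b^a(\theta)=W(b,\theta)W(\theta,a)/W(b,a)$, where
\[
W(b,a)=[\Sigma b-\Sigma a]^{(\Sigma N)}\prod_{i\notin J_*}\Big(\prod_{j=0}^d[b_i-a_j]_{ij}^{(N_i)}\prod_{j\in J_*}[b_j-a_i]_{ji}^{(N_i)}\Big)^{-1}.
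\]
If $N_j>0$ and $e_j$ is the $j$-th unit vector, then
\begin{align}
h_{j,a_j}(\theta)\,\pi_b^a(\theta)&=\frac{u-t}{u-s}\,h_{j,a_j}(b)\,\pi_b^{a+\eps e_j}(\theta),\label{sh1}\\
h_{j,b_j}(\theta)\,\pi_b^a(\theta)&=\frac{t-s}{u-s}\,h_{j,b_j}(a)\,\pi_{b-\eps e_j}^{a}(\theta).\label{sh2}
\end{align}
The right hand sides are read as $0$ if $k_j=0$ and if $l_j=0$, respectively.
\end{lemma}

\begin{proof}
In the first fraction of \eqref{p} all arguments are negative, so the fraction is positive. In the factor with indices $(i,j)$, the numerator and the denominator contain the same number of symbols. If $i\ne j$, each argument is the difference of a point of $I_i$ and a point of $I_j$. If $i=j$, each argument is a positive multiple of $\eps$. So all these symbols have the same sign, and the factor is positive.

The factorization follows from $[\xi]^{(n+n')}=[\xi]^{(n)}[\xi-n\eps]^{(n')}$, applied for each $(i,j)$. The identity $[\xi]^{(n)}=[\xi][\xi-\eps]^{(n-1)}$ gives
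\begin{align*}
\frac{\pi_b^a(\theta)}{\pi_b^{a+\eps e_j}(\theta)}&=\frac{[\Sigma\theta-\Sigma a]}{[\Sigma b-\Sigma a]}\prod_i\frac{[b_i-a_j]_{ij}}{[\theta_i-a_j]_{ij}},\\
\frac{\pi_b^a(\theta)}{\pi_{b-\eps e_j}^{a}(\theta)}&=\frac{[\Sigma b-\Sigma\theta]}{[\Sigma b-\Sigma a]}\prod_i\frac{[b_j-a_i]_{ji}}{[b_j-\theta_i]_{ji}}.
\end{align*}
The first formula is \eqref{sh1}. The second becomes \eqref{sh2} after we express $[-\xi]_{ji}$ through $[\xi]_{ij}$.
\end{proof}

\begin{lemma}\label{Lmom}
The measure $\pi_b^a$ is a probability measure. Under it, the mean of $P(\theta)$ lies on the line $z$ through $P(b)$ and $P(a)$, and the covariance of $X$ is $F_{t,s,u}K(z)$, with $F$ given by \eqref{Feps}.
\end{lemma}

\begin{proof}
For an affine function $h$ put
\begin{equation}\label{defect}
D(h)=\int h\,d\pi_b^a-\frac{u-t}{u-s}\,h(b)-\frac{t-s}{u-s}\,h(a).
\end{equation}
This depends only on the restriction of $h$ to time $t$. We show that $D=0$, by induction on $\Sigma N$. If $N=0$, then $\pi_b^a$ is a unit mass. It lies on $z$, because $P(\theta)$ moves along a line when only $\theta_0$ varies.

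Let $N_i>0$ for some $i$. The shifted pairs in \eqref{sh1} and \eqref{sh2} are admissible, and their measures have total mass one by the induction assumption. So $D(h_{i,b_i})=0$, and $D(h_{j,a_j})=0$ whenever $N_j>0$. If $j\ge1$ and $N_j=0$, then all terms of $D(h_{j,a_j})$ vanish. At time $t$, the functions $h_{j,a_j}$, $1\le j\le d$, vanish at the point with $k=0$ and have independent gradients. The function $h_{i,b_i}$ does not vanish at that point. So these $d+1$ functions span all affine functions of $X$, and $D=0$.

For the covariance write $h_j=h_{j,a_j}$, and let $i\ne j$, $j\ge1$. Let $u'$ be the time of $a+\eps e_j$, so $u'=e^\eps u$ or $u'=u+\eps$. The function $h_i$ vanishes at $a+\eps e_j$. By \eqref{sh1} and the first part of the proof,
\[
\int h_ih_j\,d\pi_b^a=\frac{(u-t)(u'-t)}{(u-s)(u'-s)}\,h_i(b)h_j(b);
\]
if $N_j=0$, both sides are zero. Along $z$ we have $\dot h_j=-h_j(b)/(u-s)$. Therefore
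\[
\Cov(h_i,h_j)=\frac{(t-s)(u-t)(u'-u)}{u'-s}\,\dot h_i\dot h_j=F_{t,s,u}\,\beta(u)\,\dot h_i\dot h_j .
\]
At $P(a)$ the differential $dh_j$ is a non-zero multiple of $d\theta_j$. So Lemma \ref{Lroots}, applied at $P(a)$, identifies the covariance.
\end{proof}

Now fix an admissible pair $(b,a)$ with all $N_j\ge6$, $j\notin J_*$, and let $\TT$ be the open interval between the two times. For $t_1<\dots<t_n$ in $\TT$, give the sequence $\theta^1,\dots,\theta^n$ with these times the probability
\begin{equation}\label{fdd}
\frac{W(b,\theta^1)W(\theta^1,\theta^2)\cdots W(\theta^n,a)}{W(b,a)}.
\end{equation}
Here the sequences are those in which all consecutive pairs are admissible. By Lemmas \ref{Lw} and \ref{Lmom}, these are positive and consistent distributions. They define a Markov process $\theta(t)$, and the conditional law of $\theta(t)$, given the process outside $(s,u)$, is $\pi_{\theta(s)}^{\theta(u)}$. Define $X_t$ by $(t,X_t)=P(\theta(t))$. By Lemma \ref{Lmom}, it satisfies \eqref{LR} and \eqref{QV}.

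It remains to check non-degeneracy. The support of $(X_s,X_u)$ contains the product of the grids $\{3\le k_j\le6\}$ and $\{0\le k_j\le3\}$. On the second grid, the polynomials
\begin{equation}\label{basis}
\prod_{j\notin J_*}\ \prod_{0\le n<m_j}h_{j,a_j+n\eps},\qquad \sum_j m_j\le3,
\end{equation}
form a triangular system: each is non-zero at $k_j=m_j$, and vanishes unless $k_j\ge m_j$ for all $j$. Their number is the dimension of the space of polynomials of degree at most three on $\R^d$. So no non-zero polynomial of this degree vanishes on the grid. The same holds for the first grid, and hence for the product. This proves the first part of Theorem \ref{T4}.

\subsection{Askey--Wilson processes of type $A_d$}
Let $K=K^\times_{(d+1)}$. We now take $J_*=\{0,1\}$ and consider vectors with
\[
\theta_0=\lambda+\mathrm i\vartheta,\quad\theta_1=\lambda-\mathrm i\vartheta,\quad 0<\vartheta<\pi,\qquad\theta_2,\dots,\theta_d\in\R .
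\]
The point $P(\theta)$ is real. In the definition of an admissible pair we keep the first two conditions, and require that $I_2,\dots,I_d$ be disjoint and lie to the left of $\re b_0$. For a given $t\in(s,u)$, each $k$ determines $\lambda\in(\re b_0,\re a_0)$, and $P(\theta)$ runs over a segment as $\vartheta$ varies. Put
\[
W_*(b,a)=\frac{[b_0+b_1-a_0-a_1]^{(\infty)}}{\prod_{i,j\in J_*}[b_i-a_j]^{(\infty)}},\qquad
\nu(d\vartheta)=\frac{[-\eps]^{(\infty)}}{2\pi}\,[2\mathrm i\vartheta]^{(\infty)}[-2\mathrm i\vartheta]^{(\infty)}\,d\vartheta .
\]
Let $\pi_b^a$ now denote the measure which on the $k$-th segment equals the right hand side of \eqref{p} times
\begin{equation}\label{AW}
\frac{W_*(b,\theta)\,W_*(\theta,a)}{W_*(b,a)}\,\nu(d\vartheta).
\end{equation}
With $(v)_\infty=\prod_{n\ge0}(1-ve^{-n\eps})$, the Askey--Wilson integral \cite{AW} states that for complex $\alpha_1,\dots,\alpha_4$ of modulus less than one
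\[
\int_0^\pi\frac{\nu(d\vartheta)}{\prod_{n}(\alpha_ne^{\mathrm i\vartheta})_\infty(\alpha_ne^{-\mathrm i\vartheta})_\infty}
=\frac{(\alpha_1\alpha_2\alpha_3\alpha_4)_\infty}{\prod_{n<n'}(\alpha_n\alpha_{n'})_\infty}.
\]
Thus \eqref{AW} is the Askey--Wilson probability measure with parameters $e^{b_0-\lambda}$, $e^{b_1-\lambda}$, $e^{\lambda-a_0}$, $e^{\lambda-a_1}$.

The new factors of \eqref{p} come in complex conjugate pairs, so $\pi_b^a$ is positive. Its density with respect to $\nu$ factors as in Lemma \ref{Lw}, with $WW_*$ in place of $W$. Formulas \eqref{sh1} and \eqref{sh2} hold for $j\ge2$, since these shifts do not change \eqref{AW}.

\begin{lemma}\label{Lmom2}
The conclusion of Lemma \ref{Lmom} holds for this measure.
\end{lemma}

\begin{proof}
Let $\lambda_0$ be the value of $\lambda$ for $k=0$, which is the largest one. We allow $a_0,a_1$ to be arbitrary complex numbers with real parts greater than $\lambda_0$. Then $\pi_b^a$ is a complex measure, $u$ is a complex number of modulus greater than $t$, and the formulas above remain valid.

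Formula \eqref{sh1} holds also for $j=0$. Indeed, the factors of the density that depend on $a_0$ are
\[
\frac{[\Sigma\theta-\Sigma a]^{(\infty)}}{[\Sigma b-\Sigma a]^{(\infty)}}\ \prod_{i\le1}\frac{[b_i-a_0]^{(\infty)}}{[\theta_i-a_0]^{(\infty)}}\ \prod_{i\ge2}[b_i-a_0]^{(l_i)},
\]
and the effect of $a_0\mapsto a_0+\eps$ telescopes. Writing $D_a$ for the functional \eqref{defect}, we get
\begin{equation}\label{rec}
D_a(h_{0,a_0})=\frac{u-t}{u-s}\,h_{0,a_0}(b)\,D_{a+\eps e_0}(1).
\end{equation}
The coefficient on the right is not zero, since $\re b_j<\re a_0$ for all $j$.

We prove that $D_a=0$ by induction on $\Sigma N$. If $N=0$, then $D_a(1)=0$ by the Askey--Wilson integral, and $D_a(h_{0,a_0})=0$ by \eqref{rec}. Together with $h_{j,a_j}$, $j\ge2$, these functions span all affine functions of $X$.

Let $N_i>0$. As before, $D_a$ vanishes on the $d$ functions $h_{i,b_i}$ and $h_{j,a_j}$, $j\ge2$. They evaluate $p_1$ at $d$ distinct non-zero points, so their gradients are independent. Their common zero $P^*$ at time $t$ has the roots $a_2,\dots,a_d$, $b_i$ and $\theta^*=2\lambda_0-b_i$. Hence $D_a(h)=D_a(1)\,h(P^*)$.

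Since $\theta^*>\lambda_0$, we may take $a_0=\theta^*$ in \eqref{rec}, and then the left hand side vanishes. Iterating \eqref{rec}, we find that $D_a(1)=0$ for $a_0=\theta^*+n\eps$, $n\ge1$. But $D_a(1)$ is a holomorphic function of $e^{-a_0}$ in the disc of radius $e^{-\lambda_0}$. So it vanishes identically, as in Ismail's argument \cite{Ism}. Thus $D_a=0$.

The covariance is computed as in Lemma \ref{Lmom}, using \eqref{sh1} with $j=0$ for the pair of indices $\{0,1\}$.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{T4}]
Use \eqref{fdd}, with $WW_*$ in place of $W$, as a density with respect to the product of the measures $\nu$. By Lemma \ref{Lmom2} this defines a Markov process that satisfies \eqref{LR} and \eqref{QV}. For non-degeneracy, multiply the polynomials \eqref{basis} by powers of the first coordinate of $X$, up to total degree three. That coordinate is non-constant on every segment, so the same triangularity argument applies. For $d=1$ only the factor \eqref{AW} is present, and the process is an Askey--Wilson process of \cite{BW10}.
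\end{proof}

\begin{remark}
Let $\TT=(t_0,t_1)$ and $t(v)=(t_0+t_1v)/(1+v)$. For a suitable matrix $A$, the process $(1+v)A(X_{t(v)}-\E X_{t(v)})$, $v>0$, has covariance $\min\{v,v'\}I$. In the multiplicative case, with $Q=e^{-\eps}$ and $\ell=t_0/t_1$, its parameters satisfy
\[
q=\frac{Q-\ell}{1-Q\ell},\qquad\sqrt{\sigma\tau}=\frac{(1-Q)\sqrt\ell}{1-Q\ell}.
\]
In the additive case $\sigma=\tau=\eps/(t_1-t_0+\eps)$ and $q=1-2\sqrt{\sigma\tau}$. So Theorem \ref{T3} applies. As each variable of the process is bounded, its law is the only one, among the harnesses of that theorem, with the given $K$.

For $K^\times_{(d+1)}$ the data are $\eps$, the vectors $a,b$ up to a common shift, and the scale of the time $v$. These are $2d+3$ numbers, which for $d=1$ play the role of the five constants in \eqref{five}. In the Askey--Wilson construction, $d-1$ of them are the integers $N_j$.
\end{remark}

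\end{document}
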